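\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Palm distributions for log Gaussian Cox processes\\
by shifting one normal variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coeurjolly, M{\o}ller and Waagepetersen proved that the reduced Palm
distributions of a log Gaussian Cox process are again log Gaussian Cox
processes, where the Gaussian field has a new mean and the same covariance.
This paper gives a simpler proof, in which the Gaussian part of the argument
is reduced to completing a square in one real variable. The proof covers all
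orders and needs neither continuity nor non-degeneracy of the field.
\end{abstract}

\section{Introduction}

A reduced Palm distribution describes the remaining points of a point process
when points are known to occur at $n$ given locations. For the log Gaussian
Cox processes of \citet{msw98}, these distributions were found by
\citet{cmw17a}: each given location $x_i$ adds the function $c(\cdot,x_i)$ to
the mean of the underlying Gaussian field, where $c$ is the covariance
function. Their proof expresses the void probabilities of the Palm process
through an exponentially weighted field, and identifies the distribution of
that field by multivariate characteristic functions.

We show that the weighted field need not be identified. We construct the Cox
process from a Poisson process which is independent of the field, and we hold
the Poisson points fixed. After a linear regression, the weight and the change
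of mean involve only one standard normal variable, and the result comes down
to the identity
\begin{equation}\label{e:square}
e^{\sigma s}\varphi(s)=e^{\sigma^2/2}\varphi(s-\sigma),\qquad s,\sigma\in\R,
\end{equation}
for the standard normal density $\varphi$. The devices used are classical and
are credited where they appear. Our contribution is the proof obtained by
combining them, which we have not seen elsewhere.

Section~\ref{s:palm} collects the definitions and the two facts on Poisson
processes that we need. Section~\ref{s:lgcp} states the theorem, explains the
idea of the proof, and compares it with earlier arguments.
Section~\ref{s:concluding} contains final remarks, and Appendix~\ref{s:proof}
gives the complete proof.

\section{Palm distributions}\label{s:palm}

Let $S\subseteq\R^d$ be a Borel set of positive Lebesgue measure (on a nullset
all processes below are empty). We equip the countable subsets of $S$ with the
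$\sigma$-algebra generated by the numbers of points in Borel sets. A point
process is a random countable subset $\bX$ of $S$ which almost surely (a.s.)
is locally finite, meaning that it has finitely many points in each bounded
set. For $\bx=(x_1,\ldots,x_n)\in S^n$, we abbreviate
$\bX\setminus\{x_1,\ldots,x_n\}$ to $\bX\setminus\bx$. The letter $h$ stands
for a non-negative measurable function of $\bx$ and a countable subset of $S$.

\subsection{Joint intensities and reduced Palm distributions}

The $n$-th order joint intensity $\rho^{(n)}$ and the reduced Palm processes
$\bX^!_\bx$ of a point process $\bX$ are defined by requiring that, for all
$h$,
\begin{equation}\label{e:palm}
\E\sum^{\neq}_{x_1,\ldots,x_n\in\bX}h(\bx,\bX\setminus\bx)
=\int_{S^n}\rho^{(n)}(\bx)\,\E h(\bx,\bX^!_\bx)\dd\bx ,
\end{equation}
where the sum runs over pairwise distinct points
\citep[see e.g.][]{mw04,dvj08}. Functions $h$ of $\bx$ alone determine
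$\rho^{(n)}$ almost everywhere. When $0<\rho^{(n)}<\infty$, as will be the
case here, \eqref{e:palm} also determines the distribution of $\bX^!_\bx$ for
almost all $\bx$. Hence it is enough to propose $\rho^{(n)}$ and $\bX^!_\bx$
and to check \eqref{e:palm}.

\subsection{Poisson and Cox processes}\label{s:poisson}

The first fact is the extended Slivnyak-Mecke formula
\citep[Theorem~3.3]{mw04}: a Poisson process $\Pi$ on $S$ with a locally
integrable intensity function $\lambda$ satisfies
\begin{equation}\label{e:mecke}
\E\sum^{\neq}_{x_1,\ldots,x_n\in\Pi}h(\bx,\Pi\setminus\bx)
=\int_{S^n}\lambda(x_1)\cdots\lambda(x_n)\,\E h(\bx,\Pi)\dd\bx .
\end{equation}

The second is the usual construction of a Poisson process from the points
under a graph \citep[cf.][]{ls79,kingman93}. Let $(U_j,T_j)$, $j=1,2,\ldots$,
be the points of a unit rate Poisson process on $S\times(0,\infty)$. After
discarding a nullset, the $U_j$ are pairwise distinct. For a Borel function
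$f:S\to\R$, set
\begin{equation}\label{e:graph}
\Pi[f]=\{U_j:\ T_j\le e^{f(U_j)}\}.
\end{equation}
The points of $\Pi[f]$ in a Borel set $B$ come from a region of volume
$\int_Be^{f(u)}\dd u$, and disjoint sets give disjoint regions. So $\Pi[f]$ is
a Poisson process with intensity function $e^f$ if $e^f$ is locally
integrable, and otherwise it a.s.\ fails to be locally finite.

By \eqref{e:graph}, $\Pi[f]$ is a measurable function of the sequence
$(U_j,T_j,f(U_j))_{j\ge1}$. In particular, it involves only countably many
values of $f$. Cox processes are obtained by letting $f$ be random and
independent of the points $(U_j,T_j)$.

\section{Reduced Palm distributions for log Gaussian Cox processes}
\label{s:lgcp}

Let $\bY=\{Y(u)\}_{u\in S}$ be a Gaussian random field with mean function
$\mu$ and covariance function $c$, such that $e^{\bY}$ is locally integrable
a.s. As usual, $\bY$ is taken to be jointly measurable in the location and the
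outcome; \citet{cmw17a} assume this implicitly when applying Fubini's theorem.
Then $\mu$ and $c$ are Borel functions. We realize $\bY$ and the points
$(U_j,T_j)$ on the two factors of a product probability space, so that
\[
\bX=\Pi[\bY]
\]
is a log Gaussian Cox process (LGCP) with underlying field $\bY$. For
$\bx\in S^n$, put
\[
k_\bx(u)=\sum_{i=1}^n c(u,x_i),\qquad u\in S.
\]

The following is Theorem~1 of \citet{cmw17a}. We include in the statement that
the shifted field does define an LGCP, and also the formula of \citet{msw98}
for $\rho^{(n)}$, since the proof yields both.

\begin{theorem}\label{thm}
For every $n\ge1$ and $\bx\in S^n$, the field $e^{\bY+k_\bx}$ is locally
integrable a.s. Moreover, \eqref{e:palm} holds with
\begin{equation}\label{e:answer}
\bX^!_\bx=\Pi[\bY+k_\bx],\qquad
\rho^{(n)}(\bx)=\exp\Big\{\sum_{i=1}^n\mu(x_i)
+\frac12\sum_{i,j=1}^nc(x_i,x_j)\Big\}.
\end{equation}
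Thus the reduced Palm process at pairwise distinct $x_1,\ldots,x_n\in S$ is an
LGCP whose underlying field has mean function $\mu+k_\bx$ and covariance
function $c$.
\end{theorem}

The idea is as follows. Formula \eqref{e:mecke} produces the weight $e^Z$,
where $Z=Y(x_1)+\cdots+Y(x_n)$. Suppose that $Z$ has standard deviation
$\sigma>0$, and let $\xi$ be $Z$ standardized. Regressing the field on $\xi$
leaves a residual $\bR$ which is independent of $\xi$, and
\[
\bY=\bR+\xi\,k_\bx/\sigma,\qquad
\bY+k_\bx=\bR+(\xi+\sigma)\,k_\bx/\sigma .
\]
Hence $\bX$ turns into the proposed Palm process when $\xi$ is replaced by
$\xi+\sigma$ and everything else is left alone. By \eqref{e:square}, this
replacement has the same effect as the weight $e^Z$, up to a constant factor.

The independence used here is the elementary fact behind kriging:
\begin{quote}
(G)\quad If $\xi,R_1,R_2,\ldots$ are jointly Gaussian and $\Cov(R_j,\xi)=0$
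for all $j$, then $\xi$ is independent of the sequence $(R_j)_{j\ge1}$.
\end{quote}
Splitting off one Gaussian coordinate and completing the square is a familiar
way to understand the formula of \citet{cm44}, and equation \eqref{e:key} in
the proof is an identity of that type. We prove it directly and assume no
version of their formula.

The closest earlier argument is the original one in
\citet[Appendix~A]{cmw17a}, and we share its first step, the use of
\eqref{e:mecke}. From there on it relies on
\begin{itemize}
\item[(i)] the theorem that void probabilities determine a point process;
\item[(ii)] the known joint intensities of an LGCP;
\item[(iii)] the uniqueness theorem for multivariate characteristic functions,
together with the Gaussian characteristic function at a complex argument;
\item[(iv)] a passage from the finite dimensional distributions of a field to
the distribution of integrals such as $\int_Ke^{Y(u)}\dd u$.
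\end{itemize}
Step (iv) is left implicit there. It requires an approximation argument, for
instance by Riemann sums if the field is continuous. Our proof uses none of
(i)--(iv), only \eqref{e:square}, \eqref{e:graph}, and (G). Step (i) disappears
because all $h$ are treated at once, (ii) because $\rho^{(n)}$ comes out as
the constant factor, (iii) because only one scalar variable changes its
distribution, and (iv) because \eqref{e:graph} reads the field at countably
many locations.

The theorem can also be assembled from two general results. One says that a
Palm version of a Cox process is a Cox process with a weighted driving field;
see \citet{cmw17b}, and \citet[Section~5.4]{vl11} for LGCPs with $n=1$. The
other is the Cameron-Martin-Girsanov formula for Gaussian fields
\citep[e.g.][Lemma~2.3]{lrv15}, which also lies behind the analogous
description of Gaussian multiplicative chaos seen from a typical point
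\citep{shamov16,bp24}. This route quotes the step that needs proof. When that
step is supplied by Fourier or Laplace transforms, a multivariate uniqueness
theorem and (iv) are needed again.

\section{Concluding remarks}\label{s:concluding}

The two formulae on which the proof rests are themselves degenerate cases of
Theorem~\ref{thm}. For $c=0$, the theorem is \eqref{e:mecke} with
$\lambda=e^\mu$. For $S=\R^d$, $n=1$, and the spatially constant field
$Y(u)=\sigma\xi$, applying it to the event that a set of volume $t$ is empty
gives
\[
\E\big\{e^{\sigma\xi}\exp(-te^{\sigma\xi})\big\}
=e^{\sigma^2/2}\,\E\exp\big\{-te^{\sigma(\xi+\sigma)}\big\},\qquad t\ge0,
\]
which is \eqref{e:square} in Laplace transformed form. So every proof of the
theorem establishes these two facts, neither of which involves any spatial
variation of $c$. Our proof shows that one linear regression leads from them
to the general case.

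Formula \eqref{e:answer} places $\bX$ and its reduced Palm processes of all
orders on one probability space. If $c\ge0$, then $\bX\subseteq\bX^!_\bx$ by
\eqref{e:graph}, which is the coupling noted by \citet{cmw17a}.

Finally, Lebesgue measure on $S$ may be replaced by any non-zero
$\sigma$-finite Borel measure without atoms, since \eqref{e:mecke} remains
valid \citep[Theorem~4.4]{lp17}. The same proof therefore applies on linear
networks and on spheres; for spheres and $n=1$ the result is Proposition~6 of
\citet{cpm18}.

\appendix

\section{Proof}\label{s:proof}

\noindent{\it Proof of Theorem~\ref{thm}:}
Let $Z_\bx=\sum_{i=1}^nY(x_i)$. Apply \eqref{e:mecke} with $\bY$ held fixed,
and then average over $\bY$. By Tonelli's theorem, the left hand side of
\eqref{e:palm} equals
\[
\int_{S^n}\E\big\{e^{Z_\bx}h(\bx,\Pi[\bY])\big\}\dd\bx .
\]
Fix any $\bx\in S^n$ and drop it from the notation. Let $m$ and $\sigma^2$ be
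the mean and variance of $Z$. The value proposed for $\rho^{(n)}$ in
\eqref{e:answer} is $e^{m+\sigma^2/2}$, so \eqref{e:palm} will follow from
\begin{equation}\label{e:key}
\E\big\{e^{Z}h(\Pi[\bY])\big\}=e^{m+\sigma^2/2}\,\E h(\Pi[\bY+k]).
\end{equation}
By Tonelli's theorem again, it suffices to prove \eqref{e:key} with the points
$(U_j,T_j)$ held fixed, the expectations being over $\bY$ only.

Note that $k(u)=\Cov\{Y(u),Z\}$. If $\sigma=0$, then $Z=m$ a.s.\ and $k=0$, so
\eqref{e:key} holds. Otherwise, put
\[
\xi=(Z-m)/\sigma,\qquad \bR=\bY-\xi k/\sigma .
\]
Then $\Cov\{R(u),\xi\}=k(u)/\sigma-k(u)/\sigma=0$ for all $u\in S$. By (G), the
standard normal variable $\xi$ is independent of the sequence
$\{R(U_j)\}_{j\ge1}$. By \eqref{e:graph}, $\Pi[\bR+sk/\sigma]$ is a measurable
function of this sequence and $s\in\R$. It equals $\Pi[\bY]$ at $s=\xi$, and
$\Pi[\bY+k]$ at $s=\xi+\sigma$. Hence, with $H(s)=\E h(\Pi[\bR+sk/\sigma])$,
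the two sides of \eqref{e:key} are
\[
\int_\R e^{m+\sigma s}\varphi(s)H(s)\dd s
\qquad\text{and}\qquad
\int_\R e^{m+\sigma^2/2}\varphi(s-\sigma)H(s)\dd s .
\]
These agree by \eqref{e:square}, which proves \eqref{e:key}.

Lastly, with the points $(U_j,T_j)$ random again, let $h$ in \eqref{e:key} be
the indicator of the sets that are not locally finite. The left hand side is
zero, so $\Pi[\bY+k]$ is locally finite a.s. By Section~\ref{s:poisson},
$e^{\bY+k}$ is then locally integrable a.s.\hfill$\square$

\end{document}
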